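\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Sharp ranges for large volume fibred knots]{Large volume fibred knots: sharp ranges for genus, Alexander polynomial, and concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed oriented three-manifold with a fibred knot of genus $h$ has hyperbolic fibred knots of genus $g$ and unbounded volume for every $g>\max\{h,1\}$, and this range is sharp.
In the three-sphere we find exactly which Alexander polynomials such a family can have, and exactly the genera in which a given fibred knot is ribbon concordant to such a family.
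\end{abstract}

\maketitle
\setcounter{section}{1}

We prove three sharp versions of a theorem of Baker, Futer, Purcell, and Schleimer~\cite{BFPS}.
Let $M$ be a closed, connected, oriented three-manifold.
Call a sequence of knots $w_n\subset M$ \emph{large, of genus $g$}, if the following hold.
\begin{enumerate}
\item Every $w_n$ is a fibred knot of genus $g$.
\item The complements $M-w_n$ are hyperbolic, and their volumes tend to infinity.
\item The longitudinal surgeries on the $w_n$ are hyperbolic, and their volumes tend to infinity.
\end{enumerate}

\begin{theorem}\label{Thm:Genus}
Suppose that $M$ contains a fibred knot of genus $h$, supporting the contact structure $\xi$.
For every $g>\max\{h,1\}$ there is a large sequence of genus $g$ in $M$, all of whose terms support $\xi$.
\end{theorem}

\begin{theorem}\label{Thm:Alexander}
Let $\Delta$ be the Alexander polynomial of a knot in $S^3$.
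There is a large sequence in $S^3$ whose terms all have Alexander polynomial $\Delta$ if and only if $\Delta$ is monic of degree at least four.
In that case the terms may be chosen to share a Seifert form.
\end{theorem}

We write $J\le w$ if there is a ribbon concordance from $J$ up to $w$: one built from $J$ by births and saddles.

\begin{theorem}\label{Thm:Ribbon}
Let $J\subset S^3$ be a fibred knot of genus $h\ge0$.
There is a large sequence of genus $g$ in $S^3$, with $J\le w_n$ for all $n$, if and only if $g\ge h+2$.
In that case each $w_n$ may be chosen to be a band sum of $J$ and an unknot.
\end{theorem}

\begin{remark}\label{Rem:Sharp}
Neither restriction on $g$ in Theorem~\ref{Thm:Genus} can be relaxed.
There are only three fibred knots of genus one in $S^3$.
Next, let $M$ be the connected sum of $2h$ copies of $S^2\times S^1$.
It has a fibred knot of genus $h$, with trivial monodromy.
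For any fibred knot of genus $h$ in $M$, with fibre $F$ and monodromy $\phi$, the group $\pi_1(M)$ is the quotient of $\pi_1(F)$ by the relations $x=\phi(x)$.
Both groups are free of rank $2h$, and such groups are Hopfian.
So $\phi$ is trivial and the knot is not hyperbolic.
\end{remark}

The theorem of~\cite{BFPS}, which answered a question of Reid, gives a large sequence in $S^3$ of each genus $g>1$.
Each of our theorems implies it.
For instance, taking $J$ to be the unknot shows that the knots can be ribbon.
Oakley~\cite{Oakley} obtained properties (1) and (2) in every $M$, for all $g$ beyond some threshold depending on $M$.
Theorem~\ref{Thm:Genus} leaves only the smallest genus of a fibred knot in $M$ undecided.
There the answer depends on $M$; see Remark~\ref{Rem:Smallest}.
Further references are in Remark~\ref{Rem:Other}.

\medskip

All three proofs use one criterion for large volume.
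Let $\Sigma$ be a surface of genus $g>1$ with at most one puncture.
\emph{Curves} are isotopy classes of essential, non-peripheral, simple closed curves.
A \emph{domain} is a connected essential proper subsurface, other than an annulus or a pair of pants.
A multicurve \emph{cuts} a domain $Y$ if it cannot be isotoped off $Y$.
If $a$ and $b$ cut $Y$, then $d_Y(a,b)$ is the diameter of the union of their projections to the curve graph of $Y$.
Domains $Y$ and $Z$ \emph{overlap} if $\bdy Y$ cuts $Z$ and $\bdy Z$ cuts $Y$.
There are positive constants $B$ and $C$, depending only on $\Sigma$, with the following properties.
\begin{enumerate}
\item[(a)] The projection of a multicurve to a domain has diameter less than $B$~\cite[Lemma~2.3]{MM2}.
\item[(b)] If $Y$ and $Z$ overlap and $a$ cuts both, then $d_Y(a,\bdy Z)<B$ or $d_Z(a,\bdy Y)<B$~\cite[Theorem~4.3]{Behrstock}.
\item[(c)] Suppose that $P$ and $Q$ are at distance $\ell$ in the pants graph. The sum of $d_Y(P,Q)$, over those domains $Y$ for which it is at least $B$, is at most $C\ell+C$~\cite[Theorem~6.12 and Section~8]{MM2}.
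\item[(d)] If $f$ is pseudo-Anosov, with stable translation length $\tau$ in the pants graph, then its mapping torus is hyperbolic~\cite{ThurstonSurvey} and has volume at least $\tau/C$~\cite[Theorems~1.1 and~2.1]{Brock}.
\end{enumerate}

\begin{claim}\label{Clm:Criterion}
Let $f$ be a mapping class of $\Sigma$ and let $Y$ be a domain that overlaps $f(Y)$.
Suppose that every curve has an image, under some power of $f$, that cuts $Y$.
Suppose also that
\[
D=d_Y\bigl(f^{-1}(\bdy Y),f(\bdy Y)\bigr)\ge4B.
\]
Then $f$ is pseudo-Anosov, and its mapping torus has volume at least $D/(2C^2)$.
\end{claim}

\begin{proof}
Put $Y_k=f^k(Y)$, $\bdy_k=\bdy Y_k$, and $d_k=d_{Y_k}$.
Then $d_k(\bdy_{k-1},\bdy_{k+1})=D$ for all $k$.
We first show, for all $k$ and all $m\ge1$, that
\[
\bdy_{k\pm m}\text{ cuts }Y_k\quad\text{and}\quad d_k(\bdy_{k\pm m},\bdy_{k\pm1})<B. \tag{$*$}
\]
For $m=1$ this follows from the overlap and (a).
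Assume it for $m$, and put $a=\bdy_{k+1+m}$.
Then $d_{k+1}(a,\bdy_{k+2})<B$, so $d_{k+1}(a,\bdy_k)>D-B\ge B$.
By (a), the multicurves $a$ and $\bdy_k$ intersect essentially, so $a$ cuts $Y_k$.
Now (b), applied to $Y_k$ and $Y_{k+1}$, gives $d_k(a,\bdy_{k+1})<B$.
The other sign is symmetric, so $(*)$ holds.
In particular the domains $Y_k$ are distinct, and $f$ has infinite order.

Suppose that $f^m(a)=a$ for some curve $a$ and some $m\ge1$.
Replacing $a$ by an image, we may assume that it cuts $Y_0$.
One of $d_0(a,\bdy_1)$ and $d_0(a,\bdy_{-1})$ is at least $D/2$; by symmetry, suppose it is the first.
For every negative multiple $k$ of $m$ we then have $d_k(a,\bdy_{k+1})\ge D/2$.
So $(*)$ gives $d_k(a,\bdy_0)>D/2-B\ge B$ for infinitely many $k$.
This contradicts (c), applied to pants decompositions containing $a$ and $\bdy_0$.
Hence $f$ is pseudo-Anosov.

Finally, let $P$ be a pants decomposition containing $\bdy_0$.
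For $0<k<m$, we deduce from $(*)$ that
\[
d_k(P,f^m(P))\ge d_k(\bdy_0,\bdy_m)>D-2B\ge D/2.
\]
By (c), the stable translation length of $f$ is at least $D/(2C)$.
Now apply (d).
\end{proof}

Let $(F,\phi)$ be an open book with connected binding $w$.
The complement of $w$ and the longitudinal surgery on $w$ are the mapping tori of the maps that $\phi$ induces on the punctured and the closed surface, respectively.
We always apply Claim~\ref{Clm:Criterion} to both surfaces at once, and we discard finitely many terms of a sequence without comment.

We also need the following facts about open books; see~\cite{Stallings,Etnyre}.
A Murasugi sum of open books for $M_1$ and $M_2$ is an open book for $M_1\# M_2$, whose monodromy is the product of the two monodromies.
A \emph{stabilisation} of $(G,\theta)$ is an open book $(F,\theta T)$, where $F$ is $G$ with a band attached and $T=T_c^{\pm1}$ is a Dehn twist about a curve $c$ crossing the cocore of the band once.
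Stabilising does not change the manifold.
Stabilising positively does not change the supported contact structure, up to isotopy.
Lastly, for a fibred knot in $S^3$ the Alexander polynomial is the characteristic polynomial of $\phi_*$ acting on $H_1(F)$.
So $\phi_*-1$ is invertible over $\ZZ$, and the Seifert form is determined by $\phi_*$ and the intersection form.

\begin{claim}\label{Clm:Hopf}
Let $(F,\theta T)$ be a stabilisation of an open book $(G,\theta)$ for $M$, where $F$ has genus $g>1$ and connected boundary.
Suppose that $\theta$ moves some curve in $G$; this is automatic if $M=S^3$.
Then there are stabilisations $(F,\phi_n)$ of $(G,\theta)$, of the same sign as the given one, whose bindings form a large sequence.
Each $\phi_n$ acts on $H_1(F)$ as $\theta T$ does.
\end{claim}

\begin{proof}
The surface $G$ has genus $g-1$ and two boundary components.
If $\theta$ fixes every curve in $G$, then it acts trivially on $H_1(G;\ZZ/2)$, which has codimension one in $H_1(F;\ZZ/2)$.
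Then $(\theta T)_*-1$ has rank at most two modulo two.
Since $2g>2$, this cannot happen in $S^3$.

Let $Y$ be a copy of $G$, shrunk into the interior of $F$ and containing the support of $\theta$.
Choose curves $x$ and $y$ that fill $Y$, each bounding a one-holed torus.
Then $\psi=T_xT_y^{-1}$ is pseudo-Anosov on $Y$~\cite[Theorem~7]{ThurstonDynamics} and acts trivially on $H_1(F)$.
Let $\lambda$ be its attracting projective lamination.

Let $z\subset Y$ be a curve moved by $\theta$.
The laminations $T_z^k(\lambda)$ converge projectively to $z$, so $\theta$ moves them when $k$ is large.
Conjugating $\psi$ by such a power $T_z^k$, we arrange that $\theta(\lambda)\ne\lambda$.
Since $\lambda$ is uniquely ergodic, these are distinct points in the boundary of the curve graph of $Y$~\cite{Klarreich}.
This graph is Gromov hyperbolic~\cite{MM1}.
For any curves $a$ and $b$ in $Y$, the sequences $\psi^n(a)$ and $\theta\psi^n(b)$ converge to $\lambda$ and $\theta(\lambda)$.
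So the distance between them tends to infinity.

Define
\[
\phi_n=\theta\cdot\psi^n\,T\,\psi^{-n}.
\]
This is the stabilisation of $(G,\theta)$ along $\psi^n(c)$, and it has the required action on homology.
As $\theta$ and $\psi$ preserve $Y$, we have
\[
\phi_n^{-1}(\bdy Y)=\psi^nT^{-1}(\bdy Y)
\quad\text{and}\quad
\phi_n(\bdy Y)=\theta\psi^nT(\bdy Y).
\]
Each component $\delta$ of $\bdy Y$ meets $c$ once, so $T^{\pm1}(\delta)$ meets $\delta$ once.
Thus $\phi_n^{\pm1}(\delta)$ cuts $Y$, and $Y$ overlaps $\phi_n(Y)$.
The complement $F-Y$ is a pair of pants containing $\bdy F$.
So, in both the punctured and the closed surface, the only curves that do not cut $Y$ are the components $\delta$.
By the previous paragraph, $d_Y(\phi_n^{-1}(\bdy Y),\phi_n(\bdy Y))$ tends to infinity.
Claim~\ref{Clm:Criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Genus}]
Two suitable positive stabilisations raise the genus by one and keep the binding connected.
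So $\xi$ is supported by an open book $(F_0,\phi_0)$ with connected binding and of genus $g-1\ge1$.
Choose an arc in $F_0$ and a curve $x\subset F_0$ crossing it once.
Stabilise positively along this arc to obtain $(G,\theta)$, where $\theta=\phi_0T_{c_0}$.
The algebraic intersection number of $\theta(x)$ with the cocore of the new band is $\pm1$, while that of $x$ is zero.
So $\theta$ moves $x$.
Now stabilise positively along an arc joining the two components of $\bdy G$, and apply Claim~\ref{Clm:Hopf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Alexander}]
A fibred knot of genus $g$ has a monic Alexander polynomial of degree $2g$, and there are only finitely many fibred knots in $S^3$ with $g\le1$.
So the condition is necessary.
For the converse, by Claim~\ref{Clm:Hopf} it is enough to realise $\Delta$ by one stabilised open book for $S^3$ with connected binding.
We build it from two planar open books.

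Call a symmetric integer matrix \emph{collapsible} if it is empty or if the following holds.
Some row $i$ has exactly one non-zero entry, which is $\pm1$ and lies in column $j$ (possibly $j=i$).
Furthermore, deleting the rows and columns numbered $i$ and $j$ leaves a collapsible matrix.
By induction, a symmetric matrix is collapsible if its antidiagonal entries are $\pm1$ and it vanishes on one side of the antidiagonal.

Let $P$ be a disk with $m$ holes, arranged in a row.
Let $x_i$ encircle the $i^{\rm th}$ hole.
Let $x_{ij}$ encircle the $i^{\rm th}$ and $j^{\rm th}$ holes, passing in front of those in between.
Given a symmetric integer $m\times m$ matrix $A$, define
\[
\theta_A=\prod_{i<j}T_{x_{ij}}^{A_{ij}}\cdot\prod_iT_{x_i}^{k_i},
\qquad\text{where}\quad k_i=A_{ii}-\sum_{j\ne i}A_{ij}.
\]
The first product is taken in lexicographic order.

\begin{claim}\label{Clm:Planar}
If $A$ is collapsible, then $(P,\theta_A)$ is an open book for $S^3$.
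\end{claim}

\begin{proof}
The open book with trivial monodromy is zero-surgery on the closure of the trivial braid, with one strand through each hole.
Each Dehn twist is a $\pm1$ surgery on a curve in a page.
Blowing these curves down presents our manifold as surgery on the closure of a framed pure braid.
This braid is the product of the standard generators, with the generator for the pair $(i,j)$ raised to the power $A_{ij}$.
The $i^{\rm th}$ strand has framing $A_{ii}$.

Suppose that $A_{ij}=\pm1$ is the only non-zero entry in row $i$.
If $j=i$, the $i^{\rm th}$ component is a split unknot with framing $\pm1$, and may be deleted.
If $j\ne i$, it is a zero-framed meridian of the $j^{\rm th}$ component, and both may be deleted.
In either case we are left with the framed link of the smaller matrix.
The claim follows by induction.
\end{proof}

Suppose that $\Delta$ has degree $2g\ge4$ and leading coefficient one.
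By symmetry,
\[
\Delta(t)=t^g\,p(t-2+t^{-1}),\qquad\text{where}\quad p(x)=p_0+p_1x+\dots+p_gx^g
\]
has integer coefficients, $p_g=1$, and $p_0=\Delta(1)=\pm1$.
Put $p_k=0$ for $k>g$.
Let $H$ be the $g\times g$ matrix with $H_{ij}=p_{i+j-1}$.
It is symmetric, with ones on the antidiagonal and zeros below.
So $H^{-1}$ is a symmetric integer matrix with ones on the antidiagonal and zeros above.

Let $R$ be the companion matrix of $p$, with ones below the diagonal and last column $-(p_0,\dots,p_{g-1})^{\rm T}$.
The last row of $H$ is $(1,0,\dots,0)$, so
\[
RH=(-p_0)\oplus H_0,\qquad\text{where}\quad (H_0)_{kl}=p_{k+l}\quad(1\le k,l\le g-1).
\]
The matrix $H_0$ again has ones on the antidiagonal and zeros below.
Thus $A=-RH$ and $A'=H^{-1}$ are both collapsible, and $A'A$ is conjugate to $-R$.

Form $F$ by attaching to a disk $g$ identical pairs of interleaved bands, with cores $a_i$ and $b_i$.
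Fix the sign of the intersection form by $T_x(v)=v+\langle x,v\rangle x$, and orient the cores so that $\langle a_i,b_j\rangle=\delta_{ij}$.
Then $F$ is the Murasugi sum, along the disk, of two disks with $g$ holes.
The first contains the bands $a_i$, and we give it the monodromy $\theta_A$.
The second contains the bands $b_i$, and we give it $\theta_{A'}$.
By Claim~\ref{Clm:Planar}, the product $\phi=\theta_{A'}\theta_A$ is the monodromy of a genus $g$ fibred knot in $S^3$.
In the basis $a_1,\dots,a_g,b_1,\dots,b_g$ we have
\[
\phi_*=\begin{pmatrix}I&0\\-A'&I\end{pmatrix}\begin{pmatrix}I&A\\0&I\end{pmatrix}.
\]
Therefore
\[
\det(tI-\phi_*)=\det\bigl((t-1)^2I+tA'A\bigr)=t^g\,p(t-2+t^{-1})=\Delta(t).
\]
The first row of $A$ is $(p_0,0,\dots,0)$.
So $\phi=\theta\,T_{a_1}^{p_0}$, where $\theta$ is supported away from the band $a_1$.
Hence $(F,\phi)$ is a stabilisation, as required.
\end{proof}

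\begin{proof}[Proof of Theorem~\ref{Thm:Ribbon}]
Suppose that $J\le w$, where $w$ is fibred of genus $g\le h+1$.
Then $\Delta_J$ divides $\Delta_w$~\cite{Gilmer}, so $g\ge h$.
If $g=h+1$, the quotient is $t^2-t+1$ or $t^2-3t+1$.
Then $|\Delta_J(-1)\Delta_w(-1)|$ is three or five times a non-zero square.
This is impossible, as it is a square for concordant knots~\cite{FoxMilnor}.
If $g=h$ then $w=J$, by~\cite[Lemma~3.4]{Gordon}.
So the condition $g\ge h+2$ is necessary.

For the converse we first find one suitable fibred band sum, and then vary its band.
Write $F|\alpha$ for the result of cutting a surface $F$ along an arc $\alpha$.
Write $J\sqcup O$ for the split union of $J$ and an unknot.

\begin{claim}\label{Clm:Seed}
For every $g\ge h+2$ there are a fibred knot in $S^3$, with fibre $F$ of genus $g$, and an arc $\alpha\subset F$ as follows.
The surface $S=F|\alpha$ has boundary $J\sqcup O$, and it has a compressing disk $E$ such that $S-\bdy E$ is connected.
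\end{claim}

\begin{proof}
Call a pair $(F,\alpha)$ \emph{admissible} if $F$ is the fibre of a link in $S^3$, and $F|\alpha$ is connected with boundary $J\sqcup O$.

Let $P$ be the boundary connected sum of a positive and a negative Hopf band.
This fibre surface is a pair of pants.
Let $q$ be the component of $\bdy P$ created by the sum, and let $\beta$ be an arc joining the other two components.
Then $P|\beta$ is a collar of $q$.
The curve $q$ is unknotted, and its linking numbers with the other two components cancel.
So $P|\beta$ is an unknotted, untwisted annulus.
Let $F_0$ be the boundary connected sum of the fibre of $J$ with $P$, along $q$.
Then $(F_0,\beta)$ is admissible and $\chi(F_0)=-1-2h$.

Now suppose that $(F',\alpha')$ is admissible.
Choose an arc $z\subset F'$ from the midpoint of $\alpha'$ to $\bdy F'$, otherwise disjoint from $\alpha'$, which joins the two boundary components of $F'|\alpha'$.
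A regular neighbourhood $N$ of $\alpha'\cup z$ is a hexagon.
Three of its sides lie in $\bdy F'$; call these its \emph{ends}.
Cut $P$ into two hexagons using three disjoint arcs, one of them $\beta$, which join the boundary components in pairs.
Identify one of these hexagons with $N$, so that the three arcs become the ends and $\beta$ becomes the end of $z$.
Let $F$ be the resulting Murasugi sum of $F'$ and $P$, and let $\alpha=\beta$.
Thus $F$ is a fibre surface with $\chi(F)=\chi(F')-2$.
It is the union of $F'$ and the second hexagon $U$, which lies in a ball meeting $F'$ only in $N$.

Cutting along $\alpha$ detaches $U$ from the end of $z$.
So $S=F|\alpha$ is $F'$ together with a band $U$, attached at the two ends of $\alpha'$.
The union of this band with $N$ is the unknotted, untwisted annulus $P|\beta$.
Hence the curve $c$ formed by $\alpha'$ and the core of the band bounds a disk $E$ in the ball, with interior disjoint from $S$.
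Compress $S$ along $E$.
Each half of the band, together with a copy of $E$, becomes a disk attached along one of the two copies of $\alpha'$.
So the compressed surface is isotopic to $F'|\alpha'$.
It follows that $S-c$ is connected and $\bdy S=J\sqcup O$.
In particular $(F,\alpha)$ is admissible.

The two copies of $\alpha$ in $\bdy S$ lie on the same boundary component of the annulus $P|\beta$, hence on the same side of $c$.
One of them is the end of $z$.
The other lies on an edge of the band, which the isotopy above carries to the copy of $\alpha'$ where $z$ starts.
By the choice of $z$, they lie in different components of $\bdy S$.
Therefore $\bdy F$ is connected.
Performing this step $k\ge1$ times, starting from $F_0$, gives the claim for $g=h+k+1$.
\end{proof}

Fix $F$, $S$, and $E$ as in the claim.
Let $c=\bdy E$ and let $\phi$ be the monodromy of $F$.
Shrink $S$ into the interior of $F$ and remove an open annular neighbourhood of $c$.
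The result is a domain $Y$ of genus $g-2$ with four boundary components.
Its complement in $F$ consists of an annulus about $c$ and a pair of pants containing $\bdy F$.

Let $\overline Y$ be obtained from $Y$ by attaching a disk to one of the two boundary components parallel to $c$.
Then $\chi(\overline Y)=3-2g<0$.
By a theorem of Kra~\cite{Kra}, pushing this disk around a suitable loop in $\overline Y$ gives a pseudo-Anosov map $\psi$ of $Y$.
(When $g=2$ such pushes give the entire pure mapping class group of the four-holed sphere.)
So $\psi$ fixes $\bdy Y$ pointwise, and its extension to $\overline Y$ by the identity is isotopic to the identity relative to $\bdy\overline Y$.
Define
\[
\phi_n=\phi\cdot\psi^n.
\]

\begin{claim}\label{Clm:Band}
The open book $(F,\phi_n)$ is an open book for $S^3$.
Its binding $w_n$ is a band sum of $J$ and $O$.
\end{claim}

\begin{proof}
Push $Y$ into a nearby page, on the side of $S$ from which $E$ approaches $c$.
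Cap off one boundary component with a parallel copy of $E$.
This embeds $\overline Y$ in $S^3-S$.
The capping disk is allowed to meet the band $F-S$.

Cut $S^3$ along $\overline Y$ and reglue by $\psi^n$, or by its inverse according to the direction of the gluing.
The gluing is the identity on the capping disk, so the result is the open book $(F,\phi_n)$.
The gluing map is also isotopic to the identity relative to $\bdy\overline Y$.
So the result is homeomorphic to $S^3$, by a map that is the identity outside a small neighbourhood of $\overline Y$.
This map fixes $S$ pointwise.
It therefore takes $F$ to the union of $S$ and a new band joining $J$ to $O$.
\end{proof}

The birth of $O$, followed by a saddle along the band, shows that $J\le w_n$.
It remains to prove that the sequence is large.

In both the punctured and the closed surface, the only curves that do not cut $Y$ are the components of $\bdy Y$.
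These represent two classes in $H_1(F;\ZZ/2)$: the class $u$ of either component of $\bdy S$, and the class $v$ of $c$.
The two classes are independent, since $S-c$ is connected and the band $F-S$ joins the components of $\bdy S$.
No non-empty set of components of $\bdy Y$ is invariant under $\phi$.
For otherwise $\phi_*$ would fix $u$, $v$, or $u+v$, whereas $\phi_*-1$ is invertible.

It follows that both $\phi(\bdy Y)$ and $\phi^{-1}(\bdy Y)$ cut $Y$.
As $\psi$ preserves $Y$, the domains $Y$ and $\phi_n(Y)=\phi(Y)$ overlap.
As $\phi_n$ agrees with $\phi$ on $\bdy Y$, it also follows that every curve has an image under a power of $\phi_n$ that cuts $Y$.
Finally,
\[
d_Y\bigl(\phi_n^{-1}(\bdy Y),\phi_n(\bdy Y)\bigr)
=d_Y\bigl(\psi^{-n}\phi^{-1}(\bdy Y),\phi(\bdy Y)\bigr).
\]
This tends to infinity, because a pseudo-Anosov map has positive translation length on the curve graph~\cite{MM1}.
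By Claim~\ref{Clm:Criterion}, the sequence $w_n$ is large.
\end{proof}

\begin{remark}[The smallest genus]\label{Rem:Smallest}
Let $h$ be the smallest genus of a fibred knot in $M$.
If $h\le1$, then Theorem~\ref{Thm:Genus} covers every $g>1$.
If $h\ge2$, the genera of large sequences in $M$ are either all $g\ge h$ or all $g\ge h+1$.
Both possibilities occur for every such $h$.

For the first, let $G$ have genus $h-1$ and two boundary components.
Let $\theta$ be the twist about a curve bounding a one-holed torus.
The resulting manifold has first Betti number $2h-1$, so it has no fibred knot of genus less than $h$.
Claim~\ref{Clm:Hopf} gives it a large sequence of genus $h$.

Remark~\ref{Rem:Sharp} gives the second possibility.
It can occur even when $M$ has a hyperbolic fibred knot of genus $h$.
By a preprint of Johnson~\cite[Theorem~1]{Johnson}, an open book whose monodromy is a high enough power of a pseudo-Anosov map is the only open book of its Euler characteristic in its manifold.
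We do not have a criterion that decides between the two possibilities for every $M$.
\end{remark}

\begin{remark}[Seifert forms]\label{Rem:Seifert}
In~\cite{BFPS} the Seifert form of the torus knot $T(2g+1,2)$ is realised by a large sequence.
By Claim~\ref{Clm:Hopf}, the same holds for the Seifert form of any fibred knot in $S^3$, of genus at least two, whose fibre deplumbs a Hopf band.
We do not know whether the hypothesis on the fibre can be removed.
\end{remark}

\begin{remark}[Other work]\label{Rem:Other}
The idea of varying the arc along which a Hopf band is plumbed appears in work of Misev~\cite{Misev} and in~\cite{BFPS}.
Colin and Honda~\cite{ColinHonda} stabilise along complicated arcs to obtain pseudo-Anosov monodromies, and Oakley~\cite{Oakley} combines their method with three-fold branched covers.
Both \cite{BFPS} and \cite{Oakley} pass from subsurface projections to volume by (c) and (d).
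The induction in Claim~\ref{Clm:Criterion} is a standard use of Behrstock's inequality; compare Clay, Leininger, and Mangahas~\cite{CLM}.

Burde~\cite{Burde} realised every monic Alexander polynomial by a fibred knot.
Morton~\cite{Morton} found infinitely many such knots when the degree is at least four, and Stoimenow~\cite{Stoimenow} found hyperbolic ones with volume bounded in terms of the degree.
Without the requirement of fibring, knots of unbounded volume and prescribed polynomial were constructed by Kalfagianni~\cite{Kalfagianni} for the trivial polynomial, and by Silver and Whitten~\cite{SilverWhitten} and Stoimenow~\cite{Stoimenow} in general.
The factorisation of a companion matrix into two symmetric matrices, used above, is classical.

Soma~\cite{Soma} showed that every fibred knot is concordant to a hyperbolic fibred knot.
Kobayashi~\cite{Kobayashi89,Kobayashi92} analysed fibred band sums using \emph{pre-fibre surfaces}, and the surface $S$ of Claim~\ref{Clm:Seed} is modelled on these.
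Agol and Ren~\cite[Section~3]{AgolRen} use Murasugi sums to build ribbon concordances between fibred knots.
They also prove that a fibred knot has only finitely many predecessors under $\le$, none of greater simplicial volume.
Theorem~\ref{Thm:Ribbon} shows that its fibred successors have unbounded volume in the first genus in which proper ones can exist.
\end{remark}

\end{document}
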